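# A complete, stable and computable metric for tame parametrised chain complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a metric $d_W$ on the isomorphism classes of tame chain complexes with any fixed number of parameters. These objects include commutative ladders and multiparameter persistence modules. Over a finite field, $d_W$ can be computed exactly in polynomial time. It satisfies $d_W\le d_I\le(6r+3)\,d_W$, where $d_I$ is the interleaving distance and $r$ is the pointwise dimension of either object. The factor is optimal up to a constant: for every fixed $r\ge150$, approximating $d_I$ within $r/100$ is NP-hard. We also attach ordinary persistence diagrams to such objects. They are additive and stable, and they determine $d_I$ within the same factor $6r+3$, which no invariant of this kind can improve by more than a constant. A polynomial-size family of such diagrams is a complete invariant computable in polynomial time.

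*Classification:* 55N31, 16G20, 68Q17.

*Keywords:* topological data analysis, interleaving distance, multiparameter persistence, commutative ladders, approximation algorithms.

## Introduction

The barcode of a one-parameter persistence module is complete, stable and quick to compute. Moreover, comparing two barcodes gives exactly the interleaving distance $d_I$ between the modules. Much of topological data analysis depends on having these properties together.

Chachólski, Giunti and Landi [13] proposed the category of tame parametrised chain complexes as a common setting for persistence modules, zigzags and commutative ladders. They used minimal cofibrant approximations to attach Betti diagrams to all its objects. The category is wild, and their examples show that these diagrams separate neither ladders nor zigzags.

Multiparameter persistence faces the same difficulty. The rank invariant is stable but incomplete [12, 20]. The decomposition into indecomposables is complete but unstable [6]. The distance $d_I$ is stable and separates isomorphism classes, but it is NP-hard to compute [10].

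This paper determines how much of the one-parameter theory survives in these wild categories. The answer depends on the pointwise dimension $r$, the largest dimension of a vector space occurring in the object. Completeness, stability and computability can be achieved together, with a loss that is linear in $r$, and this loss cannot be avoided.

First, we define the *window distance* $d_W$ and prove
$$d_W\le d_I\le(6r+3)\,d_W$$
(Theorem 2.3). The constant does not depend on the size of the objects or on the number of parameters, and only one of the two objects needs to have pointwise dimension at most $r$. For a fixed number of parameters, $d_W$ is computable exactly in polynomial time (Theorem 3.1). An interleaving within the factor $6r+3$ of the best one can be found in time polynomial in the number of parameters as well (Theorem 3.2).

Second, we obtain invariants with values in ordinary persistence diagrams. They record how long an indecomposable summand survives when the object slides past a fixed probe. They are additive, stable with constant $1$, and determine $d_I$ within the factor $6r+3$ (Theorem 4.3). If the probes are dyadic grids, the whole invariant can be listed in polynomial time. It is still complete, with an inverse Lipschitz constant linear in the number of critical values (Theorem 4.5). Omitting the contractible summands gives a homotopy invariant version (Proposition 4.7).

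Third, the order $r$ is optimal in both senses (Theorem 6.1). Let $r\ge 150$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm achieves the factor $r/100$. Unconditionally, no family of additive stable persistence diagrams achieves it. Both statements hold for one-parameter chain complexes and for two-parameter modules.

The positive results rest on a local choice of scale. Around any point, consider the transition morphism across a window of growing radius. Its rank can drop at most $r$ times, so at some radius of order $r\varepsilon$ its image is unaffected by perturbations of size $\varepsilon$. The radius varies from point to point, but the images still form a representation of a poset. An $\varepsilon$-interleaving induces an *isomorphism* of these representations, and isomorphism can be tested in polynomial time. Conversely, any such isomorphism produces an interleaving of size $O(r\varepsilon)$.

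We do not optimise the degrees of the polynomial running times, and we do not close the gap between the constants $6$ and $1/100$. The lower bounds are not claimed for commutative ladders alone.

**Related works.** The interleaving distance in several parameters was studied by Lesnick [21]. Bjerkevik and Botnan [9] observed that isomorphism of persistence modules can be tested in polynomial time. With Kerber [10], they showed that approximating $d_I$ within a factor below $3$ is NP-hard, using modules whose pointwise dimension grows with the instance.

Efficient algorithms with guarantees are known for interval modules [17] and for rectangle decomposable modules [7]. Vipond [28] compared $d_I$ locally with the matching distance, and Olave and Munch [23] gave computable upper bounds. A stable invariant of ladders appears in [16]. We know of no earlier polynomial-time distance that is Lipschitz equivalent to $d_I$ on all modules of bounded pointwise dimension.

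The closest work is Bjerkevik's [8]. It identified the pointwise dimension as the relevant parameter and proved stability of decompositions up to a factor $2r$. Bjerkevik conjectured that his pruning distance is Lipschitz equivalent to $d_I$ for fixed $r$, and Nehme [22] proved half of this for upset decomposable modules. We do not settle that conjecture. We prove the equivalence for a different distance, which we can compute.

Several ingredients are borrowed. Condition (C1) below defines the erosion distance of rank invariants [24, 25]. Squeezing an image between two maps of equal rank is familiar from homology inference [14]. The functors in 4.1 are Auslander's simple functors [2], diagrams with values in a Grothendieck group are due to Patel [24], and shifted dyadic grids are standard in metric embeddings [19]. Lemma 6.2 is an instance of the bounded arity argument for promise problems [3, 4]. The dimension count in Proposition 6.4 is modelled on the index of a one-dimensional quantum walk [18].

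Our results do not conflict with the absence of complete discrete invariants [12]. The labels of our diagrams range over a wild set, but at each grid scale an object uses only a few of them.

## 1. Tame objects and interleavings

Let $K$ be a field. Let $\mathrm{ch}$ be the category of non-negatively graded chain complexes of $K$-vector spaces of finite total dimension. Differentials are denoted by $\delta$.

**1.1.** *Tame objects.* Let $k\ge1$. A finite set $\Gamma\subset[0,\infty)$ containing $0$ **discretises** a functor $X\colon[0,\infty)^k\to\mathrm{ch}$ if the transition $X^{s\le t}$ is an isomorphism unless $s_i<\gamma\le t_i$ for some $i$ and some $\gamma\in\Gamma$. Functors admitting such a set are **tame**. They form the category $\mathrm{tame}([0,\infty)^k,\mathrm{ch})$, which for $k=1$ is the category of [13].

Objects concentrated in degree $0$ are the finitely presented $k$-parameter persistence modules. For $k=1$, objects concentrated in degrees $0$ and $1$ are the commutative ladders. The **pointwise dimension** of $X$ is
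$$r(X):=\max_{t,n}\dim X^t_n .$$

**1.2.** *Presentations.* Order $P:=\mathbb R^k\times\mathbb Z$ by $(s,n)\le(t,m)$ if $s\le t$ and $n\ge m$. We regard $X$ as a functor from $P$ to vector spaces. Its value at $(t,n)$ is $X^t_n$, taken to be zero if $t\notin[0,\infty)^k$ or $n<0$. Its transitions are $\delta^{n-m}X^{s\le t}$. This description does not change the morphisms between objects.

If $\Gamma$ discretises $X$ and $X$ vanishes above degree $D$, then $X$ is the left Kan extension of its restriction to $\Gamma^k\times\{-1,\dots,D\}$. Hence $X$ has a finite presentation whose generators and relations have grades in $\Gamma^k\times\mathbb Z$.

**1.3.** *Interleavings.* For $p\in P$ and $t\in\mathbb R$, let $p+t$ be obtained by adding $t$ to each real coordinate of $p$. Set $X[t]^p:=X^{p+t}$.

An **$\varepsilon$-interleaving** is a pair of morphisms $X\to Y[\varepsilon]$ and $Y\to X[\varepsilon]$ whose two composites are the transitions $X\to X[2\varepsilon]$ and $Y\to Y[2\varepsilon]$. The infimum of such $\varepsilon\ge0$ is $d_I(X,Y)$. All distances may take the value $\infty$.

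We view persistence diagrams as multisets of intervals, called bars, and write $d_B$ for the bottleneck distance. We use the algebraic stability theorem [5]: the diagrams of $\varepsilon$-interleaved, pointwise finite dimensional, one-parameter modules satisfy $d_B\le\varepsilon$.

**1.4.** *Algorithms.* In every statement about running time, $K$ is a fixed finite field. An object is given by a presentation whose grades have real coordinates in $\{0,1,\dots,B\}$, written in binary, with $B\ge1$. We take for $\Gamma$ the set of these coordinates together with $0$. Rational grades can be rescaled. A description by matrices on a grid, or by the boundary matrices of a filtered complex, converts to this form in polynomial time.

Values, transitions and spaces of morphisms are obtained from presentations by linear algebra. We also use the following deterministic polynomial-time algorithms.

1. Given two finite dimensional representations of a finite quiver, decide whether they are isomorphic, and find an isomorphism if they are [11, 15].
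2. Given a finite dimensional $K$-algebra by structure constants, find its radical and a complete set of primitive orthogonal idempotents [15, 27].

The next lemma is standard (compare [21]).

**1.5. Lemma.** *If $d_I(X,Y)=0$, then $X\cong Y$. If a subset of $\{0,\dots,B\}$ discretises $X$ and $Y$, and $d_I(X,Y)$ is finite, then $d_I(X,Y)$ is attained and belongs to $\frac12\mathbb Z\cap[0,B]$.*

*Proof.* Let $\Gamma$ discretise both objects, let $U,V\in\{X,Y\}$, and let $0\le\eta\le\varepsilon$. A morphism out of $U$ is a choice of elements at the grades of the generators, subject to equations at the grades of the relations. Thus $\operatorname{Hom}(U,V[\eta])\to\operatorname{Hom}(U,V[\varepsilon])$ is bijective if $(\eta,\varepsilon]$ contains no difference of elements of $\Gamma$. If the same holds for $(2\eta,2\varepsilon]$, every $\varepsilon$-interleaving comes from an $\eta$-interleaving.

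For the first claim, take $\eta=0$ and $\varepsilon$ small. For the second, take $\eta=\min\{B,\lfloor2\varepsilon\rfloor/2\}$. ∎

## 2. Windows

**2.1.** *Windows and probes.* A **window** is a pair $w=(p,q)$ of elements of $P$ of the same degree with $p\le q$. Set
$$X(w):=\operatorname{im}\big(X^{p\le q}\colon X^p\to X^q\big),\qquad \operatorname{rk}_X(w):=\dim X(w).$$
Order windows by $(p,q)\le(p',q')$ if $p\le p'$ and $q\le q'$. In this case $X^{q\le q'}$ maps $X(p,q)$ into $X(p',q')$.

A **probe** is a set $W$ of windows with this order. The spaces $X(w)$ form a functor $X|W$ from $W$ to vector spaces, and $X\mapsto X|W$ is an additive functor.

For $\eta\ge0$, write
$$w^{+\eta}:=(p-\eta,q+\eta),\qquad w^{-\eta}:=(p+\eta,q-\eta).$$
The second pair is a window when $p+2\eta\le q$. Note that $\operatorname{rk}_X(w^{+\eta})\le\operatorname{rk}_X(w)$. The window with **centre** $p$ and **radius** $a\ge0$ is $\langle p,a\rangle:=(p-a,p+a)$.

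**2.2. Definition.** Let $\varepsilon\ge0$. A window $w$ is **$\varepsilon$-steady** for $X$ if $w^{-\varepsilon}$ is a window and $\operatorname{rk}_X(w^{-\varepsilon})=\operatorname{rk}_X(w^{+\varepsilon})$. The probe of all such windows is denoted by $S_\varepsilon(X)$.

Objects $X$ and $Y$ are **$\varepsilon$-close** if:

- **(C1)** $\operatorname{rk}_Y(w^{+\varepsilon})\le\operatorname{rk}_X(w)$ and $\operatorname{rk}_X(w^{+\varepsilon})\le\operatorname{rk}_Y(w)$ for every window $w$;
- **(C2)** $X|S\cong Y|S$ for $S=S_\varepsilon(X)$ and for $S=S_\varepsilon(Y)$.

The infimum of such $\varepsilon$ is the **window distance** $d_W(X,Y)$.

The probe $S_\varepsilon(X)$ shrinks as $\varepsilon$ grows. Hence $\varepsilon$-close objects are $\varepsilon'$-close for all $\varepsilon'\ge\varepsilon$.

**2.3. Theorem.** *The window distance is an extended metric on the isomorphism classes of $\mathrm{tame}([0,\infty)^k,\mathrm{ch})$. With $r=\min\{r(X),r(Y)\}$,*
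$$d_W(X,Y)\le d_I(X,Y)\le(6r+3)\,d_W(X,Y).$$

The proof needs some properties of steady windows, and a way of turning isomorphisms over a probe into interleavings.

**2.4. Lemma.** *Let $\varepsilon,\eta\ge0$.*

1. *For every $p\in P$ there is $a\in\{\varepsilon,3\varepsilon,\dots,(2r(X)+1)\varepsilon\}$ such that $\langle p,a\rangle$ is $\varepsilon$-steady for $X$.*
2. *If $w\in S_\varepsilon(X)$ and $-\varepsilon\le s\le t\le\varepsilon$, then the transition $X[s](w)\to X[t](w)$ is an isomorphism.*
3. *If (C1) holds, then $S_{\varepsilon+\eta}(X)\subset S_\eta(Y)$, and $\operatorname{rk}_X=\operatorname{rk}_Y$ on $S_\varepsilon(X)$.*

*Proof.* 1. The numbers $\operatorname{rk}_X\langle p,2j\varepsilon\rangle$, for $j=0,\dots,r(X)+1$, form a non-increasing sequence in $\{0,\dots,r(X)\}$. Two consecutive terms, with indices $j$ and $j+1$, are therefore equal. Take $a=(2j+1)\varepsilon$.

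2. Let $w=(p,q)$. The dimension of the source, the dimension of the target and the rank of the transition are the values of $\operatorname{rk}_X$ at
$$(p+s,q+s),\qquad(p+t,q+t),\qquad(p+s,q+t).$$
Each lies between $\operatorname{rk}_X(w^{+\varepsilon})$ and $\operatorname{rk}_X(w^{-\varepsilon})$, so all three are equal.

3. For $w\in S_{\varepsilon+\eta}(X)$, condition (C1) gives
$$\operatorname{rk}_X\big(w^{-(\varepsilon+\eta)}\big)\ge\operatorname{rk}_Y(w^{-\eta})\ge\operatorname{rk}_Y(w^{+\eta})\ge\operatorname{rk}_X\big(w^{+(\varepsilon+\eta)}\big).$$
Both outer terms equal $\operatorname{rk}_X(w)$. This proves the inclusion, and the case $\eta=0$ proves the equality of ranks. ∎

In the next proposition the radii at different centres are unrelated. This is what allows Lemma 2.4.1 to be applied at each centre separately.

**2.5. Proposition.** *Let $h\ge0$. Let $G$ be the set of grades of all generators and relations in presentations of $X$ and $Y$. Call the points $g+h$, $g+2h$, $g+3h$, for $g\in G$, centres. For each centre $p$ choose $a_p\in[0,h]$, and let $W$ consist of the windows $w_p:=\langle p,a_p\rangle$. If $X|W\cong Y|W$, then $X$ and $Y$ are $3h$-interleaved.*

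*Proof.* Let $p$ be a centre and let $x\in X^u$ with $u\le p-a_p$. Denote by $[x]_p\in X(w_p)$ the image of $x$ in $X^{p+a_p}$. We use the same notation for $Y$. If $q$ is a centre with $p+h\le q$, then
$$p-a_p\le q-a_q\qquad\text{and}\qquad p+a_p\le q+a_q.$$
So $w_p\le w_q$, and the map $X(w_p)\to X(w_q)$ sends $[x]_p$ to $[x]_q$.

Let $\phi\colon X|W\to Y|W$ be an isomorphism. Let $\pi\colon Q\to X$ and $\pi'\colon Q'\to Y$ be the surjections from the free functors on the generators.

Take a generator $x$ of $X$, of grade $g$, and put $p=g+h$. By the definition of $Y(w_p)$, there is $y\in Y^{p-a_p}$ with $[y]_p=\phi[\pi x]_p$. Let $f_0(x)$ be the image of $y$ in $Y^{g+h}$. These choices define a morphism $f_0\colon Q\to Y[h]$, and
$$[f_0\xi]_q=\phi[\pi\xi]_q\qquad\text{for all }\xi\in Q^u\text{ and all centres }q\ge u+2h.\tag{$*$}$$
Indeed, by linearity it suffices to check this for a generator of grade $g\le u$. Then $w_{g+h}\le w_q$, and the equality follows from the naturality of $\phi$.

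Let $\xi\in Q^u$ be a relation. Applying $(*)$ with $q=u+2h$ shows that $f_0\xi$ maps to zero in $Y^{q+a_q}$, and hence in $Y^{u+3h}$. Therefore the composite of $f_0$ with $Y[h]\to Y[3h]$ descends to a morphism $f\colon X\to Y[3h]$. In the same way, $\phi^{-1}$ gives $f_0'\colon Q'\to X[h]$ and $f'\colon Y\to X[3h]$.

Let $x$ again be a generator of $X$ of grade $g$. Choose $\zeta\in Q'^{\,g+h}$ with $\pi'\zeta=f_0x$, and put $q=g+3h$. Applying $(*)$ to $f_0'$ and then to $f_0$ gives
$$[f_0'\zeta]_q=\phi^{-1}[f_0x]_q=[\pi x]_q .$$
Thus $f_0'\zeta$ and $\pi x$ have the same image in $X^{g+4h}$, and so also in $X^{g+6h}$. The image of $f_0'\zeta$ in $X^{g+6h}$ is $f'f(\pi x)$. Hence $f'f$ agrees with the transition $X\to X[6h]$ on generators, so the two are equal. The other composite is treated symmetrically. ∎

*Proof of Theorem 2.3.* Assume $X$ and $Y$ are $\varepsilon$-interleaved. Then $Y^{p-\varepsilon\le q+\varepsilon}$ factors through $X^{p\le q}$, and symmetrically, which gives (C1). For $S=S_\varepsilon(X)$, the interleaving induces morphisms
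$$X[-\varepsilon]|S\longrightarrow Y|S\longrightarrow X[\varepsilon]|S .$$
By Lemma 2.4.2 their composite is an isomorphism, and $X[-\varepsilon]|S\cong X|S$. The first morphism is therefore injective. By Lemma 2.4.3 its source and target have equal dimensions at every window, so it is an isomorphism. The same argument applies to $S_\varepsilon(Y)$. Hence $d_W\le d_I$.

Assume $X$ and $Y$ are $\varepsilon$-close, and say $r=r(X)$. Put $h=(2r+1)\varepsilon$. By Lemma 2.4.1, the radii in Proposition 2.5 can be chosen so that $W\subset S_\varepsilon(X)$. Then (C2) gives $X|W\cong Y|W$, and the objects are $(6r+3)\varepsilon$-interleaved.

The distance $d_W$ is symmetric. By the two inequalities and Lemma 1.5, it vanishes exactly on isomorphic objects.

Finally, suppose $X,Y$ are $\varepsilon$-close and $Y,Z$ are $\eta$-close. Composing the rank inequalities gives (C1) for $X,Z$ and $\varepsilon+\eta$. By Lemma 2.4.3, the probe $S=S_{\varepsilon+\eta}(X)$ lies in both $S_\varepsilon(X)$ and $S_\eta(Y)$. So $X|S\cong Y|S\cong Z|S$. The same holds for $S_{\varepsilon+\eta}(Z)$. This proves the triangle inequality. ∎

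## 3. Algorithms

The conventions of 1.4 apply throughout this section. The pointwise dimension is not assumed to be bounded.

**3.1. Theorem.** *For fixed $k$, the number $d_W(X,Y)$ can be computed exactly in deterministic polynomial time.*

*Proof.* We first decide whether $X$ and $Y$ are $\varepsilon$-close, for a given rational $\varepsilon$. Let $\Gamma$ be the set of 1.4 for both presentations, and put
$$\Gamma_1:=\Gamma+\{-\varepsilon,0,\varepsilon\},\qquad\Gamma_2:=\Gamma+\{-\varepsilon,0,\varepsilon,2\varepsilon,3\varepsilon\}.$$

Discard the windows $w=(p,q)$ for which $p$ has a real coordinate below $-\varepsilon$, and those lying in a degree where both objects vanish. Both objects vanish on such $w$ and on $w^{+\varepsilon}$, so these windows affect neither (C1) nor (C2).

For the remaining windows, rounding coordinates down to $\Gamma_1$ or $\Gamma_2$ does not move any coordinate of $p$, $p\pm\varepsilon$, $q$ or $q\pm\varepsilon$ across an element of $\Gamma$. Thus it suffices to check (C1) on windows with coordinates in $\Gamma_2$.

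Let $S$ be one of the two probes in (C2), without the discarded windows. Let $S'\subset S$ consist of the windows with coordinates in $\Gamma_2$. For $w=(p,q)\in S$, define $w_*=(p_*,q_*)$ by rounding $p$ down to $\Gamma_1$ and $q$ down to $\Gamma_2$.

The point $p_*+2\varepsilon$ has coordinates in $\Gamma_2$ and is at most $q$. So $p_*+2\varepsilon\le q_*$, and it follows that $w_*\in S'$. The map $w\mapsto w_*$ preserves the order, $w_*\le w$, and $X(w_*)\to X(w)$ is an isomorphism natural in $w$. The same holds for $Y$. Therefore
$$X|S\cong Y|S\iff X|S'\cong Y|S'.$$

In each degree, $S'$ has at most $(5|\Gamma|)^{2k}$ windows. The number of relevant degrees is at most twice the number of generators. The right-hand side is thus decided in polynomial time by 1.4.1, using the quiver with one arrow for each comparable pair in $S'$.

The outcome of this test depends only on how the numbers $\gamma+j\varepsilon$ are ordered, for $\gamma\in\Gamma$ and $-2\le j\le4$. It is therefore constant on each open interval between consecutive multiples of $1/60$. It is also monotone in $\varepsilon$. Hence $d_W$ is infinite or a multiple of $1/60$. If it is finite, it is at most $B$, by Theorem 2.3 and Lemma 1.5. A binary search over the midpoints of these intervals in $[0,B+1]$ determines it. ∎

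**3.2. Theorem.** *There is a deterministic polynomial-time algorithm, with $k$ part of the input, which returns $\varepsilon\in[0,\infty]$ such that*
$$\varepsilon\le d_I(X,Y)\le(6r(X)+3)\,\varepsilon.$$
*If $\varepsilon$ is finite, it also returns an interleaving of size at most $(6r(X)+3)\varepsilon$.*

*Proof.* For a given $\varepsilon$, perform the following test. For $\rho=0,1,2,\dots$, put $h=(2\rho+1)\varepsilon$. At each centre of Proposition 2.5, look for a window with radius in $\{\varepsilon,3\varepsilon,\dots,h\}$ that is $\varepsilon$-steady for $X$. Stop at the first $\rho$ for which every centre has one. By Lemma 2.4.1, $\rho\le r(X)$, and $r(X)$ is at most the number of generators. The resulting probe $W$ has at most $3|G|$ windows. Accept $\varepsilon$ if $X|W\cong Y|W$.

If $\varepsilon$ is accepted, the proof of Proposition 2.5 constructs a $3h$-interleaving by linear algebra. If it is rejected, the objects are not $\varepsilon$-close, and so not $\varepsilon$-interleaved.

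Return $0$ if $0$ is accepted. Return $\infty$ if $B$ is rejected, which is correct by Lemma 1.5. Otherwise bisect in $\frac12\mathbb Z\cap[0,B]$, keeping a rejected left end and an accepted right end. This finds an accepted $\varepsilon$ such that $\varepsilon-\frac12$ is rejected. Lemma 1.5 then gives $d_I(X,Y)\ge\varepsilon$. ∎

## 4. Betti diagrams of indecomposables

We now pass from a distance between two objects to invariants of a single object.

**4.1.** *Multiplicity functors.* Consider an additive $K$-linear category with finite dimensional morphism spaces in which idempotents split. Its objects decompose uniquely into indecomposables with local endomorphism rings.

For an indecomposable $T$, let $\operatorname{rad}(T,V)$ consist of those $\phi\colon T\to V$ such that $\psi\phi$ is non-invertible for every $\psi\colon V\to T$. Since $\operatorname{End}T$ is local, this is a linear subfunctor of $\operatorname{Hom}(T,-)$. Set
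$$\mu_T(V):=\operatorname{Hom}(T,V)/\operatorname{rad}(T,V).$$
The functor $\mu_T$ is additive, non-zero on $T$, and zero on indecomposables not isomorphic to $T$. Thus $\dim\mu_T(V)$ is $\dim\mu_T(T)$ times the multiplicity of $T$ in $V$.

**4.2.** *Betti diagrams.* Let $W$ be a finite probe and $T$ an indecomposable finite dimensional representation of $W$. Then
$$t\longmapsto\mu_T\big(X[t]|W\big),\qquad t\in\mathbb R,$$
is a one-parameter persistence module with finitely many bars. Its diagram is the **Betti diagram** $\beta_{W,T}X$.

This construction sends direct sums to unions of diagrams. It also sends an $\varepsilon$-interleaving to an $\varepsilon$-interleaving of one-parameter modules. Hence
$$d_B(\beta_{W,T}X,\beta_{W,T}Y)\le d_I(X,Y).$$

For example, if $W=\{(p,p)\}$ and $T=K$, we get the barcode of the slice $t\mapsto X^{p+t}$. For another example, let $k=1$, let $W$ consist of the windows of radius $0$ at parameter $0$ in degrees $n-1,n,n+1$, and let $T$ be $K$ placed in degree $n$. Then $\mu_T$ is the $n$-th homology, and we recover the minimal Betti diagrams of [13].

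**4.3. Theorem.** *Let $d_\beta(X,Y)$ be the supremum of $d_B(\beta_{W,T}X,\beta_{W,T}Y)$ over all finite probes $W$ and all indecomposables $T$. With $r=\min\{r(X),r(Y)\}$,*
$$d_\beta(X,Y)\le d_I(X,Y)\le(6r+3)\,d_\beta(X,Y).$$

*Proof.* The first inequality was shown in 4.2. For the second, say $r=r(X)$, and let $\varepsilon>d_\beta(X,Y)$. Put $h=(2r+1)\varepsilon$ and choose the probe of Proposition 2.5 so that $W\subset S_\varepsilon(X)$.

By Lemma 2.4.2, each bar of $\beta_{W,T}X$ containing $0$ contains $[-\varepsilon,\varepsilon]$. A matching of cost less than $\varepsilon$ pairs it with a bar of $\beta_{W,T}Y$ containing $0$. So $\dim\mu_T(X|W)\le\dim\mu_T(Y|W)$ for all $T$. This means that $X|W$ is a direct summand of $Y|W$.

Let $\langle p,a\rangle\in W$, and match the barcodes of the slices through $p$ at cost less than $\varepsilon$. Each bar of $Y$ containing $[-a,a]$ is paired with a bar of $X$ containing $[-a+\varepsilon,a-\varepsilon]$. Hence
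$$\operatorname{rk}_Y\langle p,a\rangle\le\operatorname{rk}_X\langle p,a-\varepsilon\rangle=\operatorname{rk}_X\langle p,a\rangle.$$
The summand is therefore all of $Y|W$, and Proposition 2.5 applies. ∎

The family in Theorem 4.3 is infinite. At the cost of a different constant, it can be replaced by one that is short enough to list.

**4.4.** *Grids.* For $h\in\{2^j\mid j\in\mathbb Z\}$, let $W_h$ be the probe of the windows $(p,p)$ with $p\in(h\mathbb Z)^k\times\mathbb Z$. Then $X[t]|W_h$ is a finitely presented chain complex parametrised by $(h\mathbb Z)^k$. It has the same presentation matrix as $X$, with each grade $g$ replaced by the least grid point greater than or equal to $g-t$.

The category of such complexes satisfies the assumptions of 4.1. For an indecomposable $T$ in it, let $\beta_{h,T}X$ be the diagram of $t\mapsto\mu_T(X[t]|W_h)$, with every bar intersected with $[0,h)$. Set
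$$d_G(X,Y):=\sup_{h,T}\,d_B(\beta_{h,T}X,\beta_{h,T}Y).$$

**4.5. Theorem.**

1. *If $\Gamma$ discretises $X$ and $Y$, then $d_G(X,Y)\le d_I(X,Y)\le4|\Gamma|\,d_G(X,Y)$.*
2. *In the setting of 1.4, with $k$ part of the input, the non-empty diagrams $\beta_{h,T}X$ with $1\le h\le6B$ can be listed in polynomial time, together with presentations of their labels $T$. This list determines $X$ up to isomorphism. From the lists of $X$ and $Y$, the number $d_G(X,Y)$ can be computed in polynomial time.*

*Proof.* 1. Intersecting all bars with a fixed interval does not increase $d_B$. The first inequality therefore follows as in 4.2.

For the second, take $h>2|\Gamma|\,d_G(X,Y)$. The set $\Gamma+h\mathbb Z$ cuts $[0,h)$ into at most $|\Gamma|$ half-open intervals. On each of them, the transitions of $X[t]|W_h$ and $Y[t]|W_h$ are isomorphisms. Choose one of length at least $h/|\Gamma|$, with midpoint $t$.

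A bar containing $t$ contains this whole interval. An optimal matching therefore pairs it with a bar containing $t$. This holds in both directions and for every $T$, so there is an isomorphism $\phi\colon X[t]|W_h\to Y[t]|W_h$.

Let $\lceil p\rceil$ be the least point greater than or equal to $p$ in the grid translated by $t$. The maps
$$X^p\longrightarrow X^{\lceil p\rceil}\xrightarrow{\ \phi\ }Y^{\lceil p\rceil}\longrightarrow Y^{p+h}\tag{$**$}$$
and their analogues for $\phi^{-1}$ form an $h$-interleaving. If $0<d_G<\infty$, we may choose $h\le4|\Gamma|\,d_G$. If $d_G=0$, we let $h$ tend to $0$.

2. Fix $h$. At most $|\Gamma|$ values of $t$ have to be considered. For each of them, compute the endomorphism algebra of $X[t]|W_h$ and apply 1.4.2. A primitive idempotent $e$ gives the summand $T=\operatorname{coker}(1-e)$, with a presentation of polynomial size. Only these summands can label non-empty diagrams.

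Given the radical of $\operatorname{End}T$, the functor $\mu_T$ is computed on objects and morphisms by linear algebra. This gives the diagrams. It also compares labels, since $T\cong T'$ exactly when $\mu_T(T')\ne0$.

For $h\le1$, the functor $X[t]|W_h$ is constant on $[0,h)$ and determines $X$. So the list is a complete invariant. Such a scale contributes $h/2$ to $d_G$ if $X\not\cong Y$, and $0$ otherwise. Scales below $1$ can thus be ignored.

For $h>3B$, identify $(h\mathbb Z)^k$ with $\mathbb Z^k$. For $t\in[0,h)$, a coordinate $\gamma$ of a grade is rounded to $0$ if $\gamma\le t$, and to $1$ otherwise. Hence the diagrams consist of bars inside $[0,B]$ and long bars $[s,h)$ with $s\le B$. They depend on $h$ only through the right end of the long bars.

If the numbers of long bars of $X$ and $Y$ differ for some $T$, then $d_G=\infty$. Otherwise each bottleneck distance is at most $B$, and an optimal matching pairs long bars with long bars. The distance is then the same for all $h>3B$. One such scale is at most $6B$, so the lists determine $d_G$. Bottleneck distances are computed in polynomial time by bipartite matching. ∎

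**4.6.** *Minimal Betti diagrams.* In [13], the minimal Betti diagrams are obtained by omitting contractible interval spheres. The same operation is available here. Let $d_G^{\min}$ be defined as $d_G$, but using only those $T$ whose identity is not null-homotopic. Chain homotopies are required to be natural in the parameter.

Let $d_H$ be defined as $d_I$, but with the two composites only required to be chain homotopic to the transitions. For complexes of free modules, such as chain complexes of one-critical multifiltrations, $d_H$ is the interleaving distance in the derived category.

**4.7. Proposition.** *If $\Gamma$ discretises $X$ and $Y$, then*
$$d_G^{\min}(X,Y)\le d_H(X,Y)\le4|\Gamma|\,d_G^{\min}(X,Y).$$
*In the setting of 1.4, $d_G^{\min}$ can be computed in polynomial time.*

*Proof.* If $T$ is not contractible, its null-homotopic endomorphisms form a proper ideal of $\operatorname{End}T$. Hence $\mu_T$ sends null-homotopic morphisms to zero. This gives the first inequality.

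For the second, the proof of Theorem 4.5.1 shows that $X[t]|W_h$ and $Y[t]|W_h$ agree up to contractible summands. So they are chain homotopy equivalent. Formula $(**)$, applied to mutually inverse equivalences, gives morphisms whose composites are homotopic to the transitions.

Contractibility of $T$ is a linear condition, so the algorithm of Theorem 4.5.2 applies. ∎

## 5. Filtered representations

For the lower bounds, we need to encode a large quiver in a parametrised chain complex without making the pointwise dimension large. Fix a positive integer $\Lambda$ and a finite quiver with vertices $1,\dots,N$ in which every arrow $v\to u$ has $u<v$.

**5.1. Definition.** A **filtered representation** $E$ is a finite dimensional representation $(E_v,E_\alpha)$ of the quiver, together with an increasing filtration $(F_tE_v)_{t\in\mathbb R}$ of each $E_v$. We require that $F_t=F_{\lfloor t\rfloor}$, that $F_tE_v=0$ for $t<-\Lambda$, and that $F_tE_v=E_v$ for $t\ge\Lambda$. The maps $E_\alpha$ need not respect the filtrations.

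An **$\varepsilon$-isomorphism** $g\colon E\to E'$ is an isomorphism of representations such that, for all $v$ and $t$,
$$g_v(F_tE_v)\subset F_{t+\varepsilon}E'_v,\qquad g_v^{-1}(F_tE'_v)\subset F_{t+\varepsilon}E_v .$$

**5.2.** *The associated chain complex.* Number the arrows $1,\dots,A$. Put $b(v,n):=6v+3n$. For each vertex $v$ and $0\le n\le A+1$, define
$$I_{v,n}:=\Lambda\cdot\big[b(v,n),\ b(v,n)+4\big).$$
If the $n$-th arrow is $v\to u$, define
$$J_n:=\Lambda\cdot\big[b(u,n)-1,\ b(v,n)+5\big).$$

For a vector space $V$ and an interval $I$, let $V\otimes I$ be the module equal to $V$ on $I$, with identity transitions, and to zero elsewhere. Let $\overline X(E)_n$ be the direct sum of the modules $E_v\otimes I_{v,n}$ over all $v$. For $1\le n\le A$, add the summand $E_u\otimes J_n$, where $u$ is the target of the $n$-th arrow.

The differential has the following components, where $\alpha\colon v\to u$ is the $n$-th arrow in the last two:
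$$E_v\otimes I_{v,n+1}\xrightarrow{\,1\,}E_v\otimes I_{v,n},\qquad E_v\otimes I_{v,n+1}\xrightarrow{\,E_\alpha\,}E_u\otimes J_n,\qquad E_u\otimes J_n\xrightarrow{\,1\,}E_u\otimes I_{u,n-1}.$$
Each is the indicated linear map on the overlap of the two intervals, and zero elsewhere. It is natural because the target interval begins and ends before the source interval does. Every overlap has length at least $\Lambda$.

We check that $\delta^2=0$. Components entering $I_{v,n}$ come from intervals beginning at or after $\Lambda(b(v,n)+2)$. Components leaving it go to intervals ending at or before that point. The component entering $J_n$ comes from $I_{v,n+1}$, which is disjoint from $I_{u,n-1}$. So every composite of two components vanishes.

Let $X(E)\subset\overline X(E)$ be obtained by replacing each summand $E_v\otimes I_{v,0}$ with the submodule
$$t\longmapsto F_{t-\Lambda(b(v,0)+1)}E_v,\qquad t\in I_{v,0}.$$
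This submodule equals $E_v$ on the part of $I_{v,0}$ from $\Lambda(b(v,0)+2)$ onwards. Hence $X(E)$ is a subcomplex, and it is an object of $\mathrm{tame}([0,\infty),\mathrm{ch})$.

The construction commutes with direct sums. For fixed $n$ the intervals $I_{v,n}$ are disjoint, so
$$r(X(E))\le2\max_v\dim E_v .$$

**5.3. Proposition.** *If there is an $\varepsilon$-isomorphism $E\to E'$, then $X(E)$ and $X(E')$ are $\varepsilon$-interleaved. If $2\varepsilon<\Lambda$, the converse holds.*

*Proof.* An $\varepsilon$-isomorphism induces an isomorphism $\overline X(E)\to\overline X(E')$. Its composite with the transition by $\varepsilon$ maps $X(E)$ into $X(E')[\varepsilon]$. Doing the same with the inverse gives an interleaving.

Conversely, let $(f,f')$ be an $\varepsilon$-interleaving with $2\varepsilon<\Lambda$. Consider two different intervals in the same degree. Either they are at distance at least $\Lambda$, or one extends beyond the other by at least $\Lambda$ at both ends. After a shift by $\varepsilon$ they are still disjoint or strictly nested. In both cases there is no non-zero morphism between the corresponding modules in either direction. So $f$ and $f'$ map each summand to the corresponding summand.

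Each summand has a stretch of length at least $2\Lambda$ on which it equals its whole vector space. By naturality, $f$ is given on that summand by a single linear map. Denote this map by $g_{v,n}$ for $I_{v,n}$ and by $\gamma_n$ for $J_n$. The interleaving equations show that the corresponding maps of $f'$ are their inverses.

Evaluate $\delta f=f\delta$ at a parameter $t$ such that $t$ and $t+\varepsilon$ lie in the overlap belonging to a component of $\delta$. The three kinds of components give
$$g_{v,n+1}=g_{v,n},\qquad E'_\alpha\, g_{v,n+1}=\gamma_nE_\alpha,\qquad\gamma_n=g_{u,n-1}.$$
Thus the maps $g_v:=g_{v,0}$ form an isomorphism of representations.

In degree $0$, naturality shows that $f$ restricts $g_v$ to maps $F_tE_v\to F_{t+\varepsilon}E'_v$. The same holds for $f'$ and $g_v^{-1}$. So $g$ is an $\varepsilon$-isomorphism. ∎

**5.4.** *Two-parameter modules.* For $X=X(E)$, define a module on $[0,\infty)^2$ by
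$$M(E)^{(t,s)}:=X^t_{A+1-\lfloor s/\Lambda\rfloor}.$$
Its transitions in the direction $s$ are the powers of $\delta$. It has the same pointwise dimension as $X$, and the construction commutes with direct sums.

Proposition 5.3 also holds with $M$ in place of $X$. Indeed, an $\varepsilon$-interleaving of complexes, composed with the transition by $\varepsilon$ in the direction $s$, is an $\varepsilon$-interleaving of modules. Conversely, if $2\varepsilon<\Lambda$, the transitions from $s=j\Lambda$ up to $s=j\Lambda+2\varepsilon$ are identities. Restricting an $\varepsilon$-interleaving of modules to the lines $s=j\Lambda$ then gives an $\varepsilon$-interleaving of complexes.

## 6. Optimality

**6.1. Theorem.** *Let $r\ge150$ be an integer. The following hold both in $\mathrm{tame}([0,\infty),\mathrm{ch})$ and in the category of finitely presented two-parameter persistence modules.*

1. *Let $K$ be any fixed finite field. Given $X$ and $Y$ of pointwise dimension at most $r$, it is NP-hard to distinguish $d_I(X,Y)\le1$ from $d_I(X,Y)>r/100$.*
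2. *Over any field, there are $X$ and $Y$ of pointwise dimension at most $r$ with*
$$d_I(X^{\oplus3},Y^{\oplus3})\le1\qquad\text{and}\qquad r/100<d_I(X,Y)<\infty.$$
*Consequently, $d_B(\beta X,\beta Y)\le1$ for every invariant $\beta$, with values in finite persistence diagrams, that sends direct sums to unions and is $1$-Lipschitz for $d_I$.*

Both statements come from one construction. Its input is a finite system $\Sigma$ of equations of the form $x_1+x_2+x_3=1$, in which an unknown may be repeated.

**6.2. Lemma.** *For each integer $c\ge1$, it is NP-hard to distinguish systems with a solution in $\{0,1\}$ from systems with no solution in $\{-c,\dots,c\}$.*

*Proof.* We use the hardness of Label Cover [1, 26]. An instance is a bipartite graph with a map $\pi_{uv}\colon\mathcal L\to\mathcal L$ on each edge $(u,v)$. A labelling $\ell$ of the vertices satisfies this edge if $\pi_{uv}(\ell_u)=\ell_v$. For every $\eta>0$ there is a finite set $\mathcal L$ for which it is NP-hard to distinguish two cases: some labelling satisfies all edges, or every labelling satisfies less than a fraction $\eta$ of them. Take $\eta=1/(4c^2)$.

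Introduce an unknown $x_{u,S}$ for each vertex $u$ and each $S\subset\mathcal L$. For each edge, identify $x_{v,S}$ with $x_{u,\pi_{uv}^{-1}S}$. Impose
$$x_{u,S}+x_{u,S'}+x_{u,S''}=1$$
for every partition of $\mathcal L$ into three possibly empty parts. A labelling that satisfies all edges gives a solution in $\{0,1\}$, with $x_{u,S}=1$ exactly when $\ell_u\in S$.

Now take a solution in $\{-c,\dots,c\}$, and put $m_u(S):=x_{u,S}-x_{u,\emptyset}$. Comparing the partitions $(S,S',S'')$ and $(S\cup S',\emptyset,S'')$ shows that $m_u$ is an integer-valued signed measure. Its total mass is $1-3x_{u,\emptyset}\ne0$. Its total variation is a difference of two unknowns, so it is at most $2c$. The support of $m_u$ therefore has between $1$ and $2c$ elements.

On each edge, $m_v$ is the push-forward of $m_u$. So some element of the support of $m_u$ maps into the support of $m_v$. Choosing labels independently and uniformly from the supports satisfies each edge with probability at least $\eta$. Hence some labelling satisfies at least a fraction $\eta$ of the edges. ∎

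**6.3.** *The representations of a system.* Fix $c\ge1$, and put $\Lambda:=3c+1$ and $m:=2\Lambda+1$. Let $R:=K[z]/(z^m-1)$, with basis $z^i$ for $|i|\le\Lambda$. Let $C$ be the vector space with basis consisting of $e_{j,i}$, for $j=1,2,3$ and $|i|\le\Lambda$, and one further vector $\star$.

We define filtered representations $E$ and $E'$ with the same underlying representation.

- For each unknown $x$ there are vertices $x'$ and $x$, both carrying $R$, and two arrows $x'\to x$, acting as $1$ and $z$. Both filtrations jump from $0$ to $R$ at $t=0$.
- For each equation $\sigma$ there is a vertex carrying $C$. Here $F_t$ is spanned by the basis vectors of height at most $t$. The height of $e_{j,i}$ is $i$. The height of $\star$ is $-\Lambda$ in $E$ and $\Lambda$ in $E'$.
- For each equation $\sigma\colon x_1+x_2+x_3=1$ and each $j$, there is a vertex $(\sigma,j)$ carrying $C\oplus R$. It has arrows to $\sigma$ and to $x_j$, acting as the two projections. Its filtration is
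$$F_t=\operatorname{span}\{(e_{j,i},z^i)\mid|i|\le t\}\quad\text{for }t<\Lambda,\qquad F_t=C\oplus R\quad\text{for }t\ge\Lambda.$$

Thus $E$ and $E'$ differ only in the height of $\star$. The quiver is acyclic, so its vertices can be numbered as in Section 5. The associated complexes and modules have pointwise dimension at most $2(4m+1)=48c+26$, however large $\Sigma$ is.

An automorphism of the underlying representation consists of a unit $u_x\in R$ for each unknown and an arbitrary $g_\sigma\in\mathrm{GL}(C)$ for each equation. It acts by $u_x$ at $x$ and $x'$, by $g_\sigma$ at $\sigma$, and by $g_\sigma\oplus u_{x_j}$ at $(\sigma,j)$.

**6.4. Proposition.**

1. *If $\Sigma$ has a solution in $\{0,1\}$, there is a $1$-isomorphism $E\to E'$.*
2. *If there is a $c$-isomorphism $E\to E'$, then $\Sigma$ has a solution in $\{-c,\dots,c\}$.*

*Proof.* 1. Given a solution $(a_x)$, put $u_x=z^{a_x}$. In each equation $\sigma$, exactly one index $j$ has $a_{x_j}=1$. Let $g_\sigma$ act by the cycle
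$$\star\mapsto e_{j,-\Lambda}\mapsto e_{j,-\Lambda+1}\mapsto\dots\mapsto e_{j,\Lambda}\mapsto\star$$
and fix the other basis vectors. As a map from $E_\sigma$ to $E'_\sigma$, it changes heights by at most $1$.

At a vertex $(\sigma,l)$, put $a=a_{x_l}$. For $|i|<\Lambda$, the automorphism and its inverse send $(e_{l,i},z^i)$ to $(e_{l,i\pm a},z^{i\pm a})$. So they move this filtration by at most $1$ as well.

2. Fix an equation $\sigma$ and an index $j$, and write $g=g_\sigma$ and $u=u_{x_j}$. The vector $(e_{j,0},1)$ lies in $F_0$, so its image lies in $F_c$. Hence $u$ is a combination of the $z^i$ with $|i|\le c$. The same is true of $u^{-1}$.

Regard these two combinations as Laurent polynomials. Their product has exponents in $[-2c,2c]$, and these are distinct modulo $m$. The product is therefore $1$ in $K[z,z^{-1}]$. It follows that
$$u=\kappa_jz^{a_j},\qquad\kappa_j\ne0,\quad|a_j|\le c.$$
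The exponent depends only on the unknown $x_j$. We show that these exponents solve $\sigma$.

For $|i|\le2c$, the image of $(e_{j,i},z^i)$ lies in $F_{3c}$. Since $3c<\Lambda$, an element of $F_{3c}$ is determined by its second coordinate. Thus
$$g(e_{j,i})=\kappa_j\,e_{j,i+a_j}\qquad\text{for }|i|\le2c.\tag{$\dagger$}$$

Consider the following subspaces of $C$:
$$U:=F_0E_\sigma=\operatorname{span}\big(\{\star\}\cup\{e_{j,i}\mid i\le0\}\big),\qquad U':=\operatorname{span}\{e_{j,i}\mid i\le a_j\}.$$
We have $g(F_{-2c}E_\sigma)\subset F_{-c}E'_\sigma\subset U'$. By $(\dagger)$, the other basis vectors of $U$ also map into $U'$. So $g(U)\subset U'$.

Conversely, $g^{-1}(F_{-c}E'_\sigma)\subset U$. If $-c<i\le a_j$, then $-2c<i-a_j\le0$, and $(\dagger)$ gives $e_{j,i}\in g(U)$. So $g(U)=U'$. Comparing dimensions gives
$$1+3(\Lambda+1)=3(\Lambda+1)+a_1+a_2+a_3,$$
which is the equation $\sigma$. ∎

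*Proof of Theorem 6.1.* Put $c:=\lfloor(r-26)/48\rfloor$. Then $48c+26\le r$, and $c\ge(r-73)/48\ge r/100$. Let $X$ and $Y$ be the complexes of 5.2, or the modules of 5.4, associated with $E$ and $E'$. They have pointwise dimension at most $r$, and they are constructed from $\Sigma$ in polynomial time.

1. If $\Sigma$ has a solution in $\{0,1\}$, then $d_I(X,Y)\le1$ by Propositions 6.4.1 and 5.3. Suppose it has no solution in $\{-c,\dots,c\}$. Since $2c<\Lambda$, Propositions 6.4.2 and 5.3 show that $X$ and $Y$ are not $c$-interleaved. By Lemma 1.5, $d_I(X,Y)>c$. Lemma 6.2 completes the proof.

2. Let $\Sigma$ be the single equation $x+x+x=1$. It has no integer solution, so $d_I(X,Y)>c$. The identity is a $2\Lambda$-isomorphism $E\to E'$, so the distance is finite.

In the threefold direct sums, mark the three copies by superscripts. Act on $R^3$ by $\operatorname{diag}(z,1,1)$. Act on $C^3$ by the three cycles
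$$\star^{(j)}\mapsto e^{(1)}_{j,-\Lambda}\mapsto\dots\mapsto e^{(1)}_{j,\Lambda}\mapsto\star^{(j)},\qquad j=1,2,3,$$
fixing the other basis vectors. The check in Proposition 6.4.1 shows that this defines a $1$-isomorphism $E^{\oplus3}\to E'^{\oplus3}$. Hence $d_I(X^{\oplus3},Y^{\oplus3})\le1$.

It remains to see that tripling two finite diagrams does not decrease their bottleneck distance. A matching of cost at most $\varepsilon$ corresponds to a perfect matching in the usual bipartite graph, in which each diagram is augmented by diagonal copies of the bars of the other. A perfect matching for the tripled diagrams projects to a $3$-regular multigraph supported on this graph. By Kőnig's theorem, that multigraph has a perfect matching. Therefore
$$d_B(\beta X,\beta Y)\le d_B\big(\beta(X^{\oplus3}),\beta(Y^{\oplus3})\big)\le1.\qquad∎$$

## References

1. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, *J. ACM* 45 (1998).
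2. M. Auslander, Representation theory of Artin algebras II, *Comm. Algebra* 1 (1974).
3. P. Austrin, V. Guruswami and J. Håstad, $(2+\varepsilon)$-Sat is NP-hard, *SIAM J. Comput.* 46 (2017).
4. L. Barto, J. Bulín, A. Krokhin and J. Opršal, Algebraic approach to promise constraint satisfaction, *J. ACM* 68 (2021).
5. U. Bauer and M. Lesnick, Induced matchings and the algebraic stability of persistence barcodes, *J. Comput. Geom.* 6 (2015).
6. U. Bauer and L. Scoccola, Multi-parameter persistence modules are generically indecomposable, *Int. Math. Res. Not.* (2025), rnaf034.
7. H. B. Bjerkevik, On the stability of interval decomposable persistence modules, *Discrete Comput. Geom.* 66 (2021).
8. H. B. Bjerkevik, Stabilizing decomposition of multiparameter persistence modules, *Found. Comput. Math.* (2025), arXiv:2305.15550.
9. H. B. Bjerkevik and M. B. Botnan, Computational complexity of the interleaving distance, *Proc. SoCG* (2018).
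10. H. B. Bjerkevik, M. B. Botnan and M. Kerber, Computing the interleaving distance is NP-hard, *Found. Comput. Math.* 20 (2020).
11. P. A. Brooksbank and E. M. Luks, Testing isomorphism of modules, *J. Algebra* 320 (2008).
12. G. Carlsson and A. Zomorodian, The theory of multidimensional persistence, *Discrete Comput. Geom.* 42 (2009).
13. W. Chachólski, B. Giunti and C. Landi, Invariants for tame parametrised chain complexes, *Homology Homotopy Appl.* 23 (2021).
14. F. Chazal and S. Oudot, Towards persistence-based reconstruction in Euclidean spaces, *Proc. SoCG* (2008).
15. A. Chistov, G. Ivanyos and M. Karpinski, Polynomial time algorithms for modules over finite dimensional algebras, *Proc. ISSAC* (1997).
16. M. Delgado-Garrido, L. M. Salbu, A. Torras-Casas and R. Gonzalez-Diaz, A stable multipersistence invariant for ladder modules, arXiv:2610.23838.
17. T. K. Dey and C. Xin, Computing bottleneck distance for 2-D interval decomposable modules, *Proc. SoCG* (2018).
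18. D. Gross, V. Nesme, H. Vogts and R. F. Werner, Index theory of one dimensional quantum walks and cellular automata, *Comm. Math. Phys.* 310 (2012).
19. P. Indyk and N. Thaper, Fast image retrieval via embeddings, *Workshop on Statistical and Computational Theories of Vision* (2003).
20. C. Landi, The rank invariant stability via interleavings, in *Research in Computational Topology*, Springer (2018).
21. M. Lesnick, The theory of the interleaving distance on multidimensional persistence modules, *Found. Comput. Math.* 15 (2015).
22. R. N. Nehme, Pruning distance of upset-decomposable persistence modules, arXiv:2602.15243.
23. A. A. Olave and E. Munch, Bounding the interleaving distance on concrete categories using a loss function, arXiv:2601.09034.
24. A. Patel, Generalized persistence diagrams, *J. Appl. Comput. Topol.* 1 (2018).
25. V. Puuska, Erosion distance for generalized persistence modules, *Homology Homotopy Appl.* 22 (2020).
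26. R. Raz, A parallel repetition theorem, *SIAM J. Comput.* 27 (1998).
27. L. Rónyai, Computing the structure of finite algebras, *J. Symbolic Comput.* 9 (1990).
28. O. Vipond, Local equivalence of metrics for multiparameter persistence modules, arXiv:2004.11926.
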